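\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}

\title{Universality of Singular Points in Hidden Markov Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study inference at the singular points of the hidden Markov model, where the Fisher information degenerates.
We show that every real polynomial singularity is the local form of the divergence at some strictly positive pair of transition matrices with nine output symbols.
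Next, we consider identifiable pairs with $d$ hidden states and a fixed alphabet of at least nine symbols.
The slowest estimation rate among them is $n^{-1/(2\kappa)}$ with $\kappa=2^{d^{2+o(1)}}$.
Finally, we give identifiable models at which the $\chi^2$-test based on the histogram of $k$-letter words rejects the true number of states with asymptotic probability arbitrarily close to one.
\end{abstract}

\section{Introduction}
The asymptotic theory of the hidden Markov model is well developed when the Fisher information is invertible.
In this case the maximum likelihood estimator is asymptotically normal \cite{BRR}.
Using the information geometry of transition matrices, Hayashi \cite{Hay} obtained an asymptotically normal estimator that needs only the histogram of $k$-letter words, together with a $\chi^2$-test for the number of hidden states.
The paper \cite[Sections 7.2 and 8]{Hay} leaves three questions open for three or more hidden states.
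What are the singular points?
How large is the estimation error at such a point?
Is the $\chi^2$-test still valid there?

Existing results concern mainly the degeneracies caused by merging states, by empty states, or by independence of the observations.
Abraham, Naulet, and Gassiat \cite{ANG} found the minimax rates for two states near independence.
Pham, Le, Rinaldo, and Ho \cite{PLRH} treated merging Gaussian emissions, with exponents that are linear in the number of merging states.
For strongly identifiable univariate mixtures of $d$ components, the minimax rate is $n^{-1/(4d-2)}$ \cite{HK}.
General theories express rates and limit distributions in terms of a given singularity \cite{RCBR,Drton,Wat}, but they do not tell us which singularities occur.

In this paper, we show that all of them occur.
Hence a classification of the singular points would contain a classification of all real polynomial singularities.
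We then determine the worst estimation rate, up to a factor $d^{o(1)}$ in the logarithm of its exponent, and we answer the third question in the negative.
The examples lie in the interior of the full model, and their emission distributions are distinct.
Those used for the second and third questions are globally identifiable and cannot be realized with fewer states.

Statements of this type are known in geometry as Mn\"ev universality or Murphy's law \cite{Mnev,Vakil}.
Our construction passes through decompositions of three-way tensors.
The closest earlier works are those of Shitov \cite{Shitov} and of Schaefer and \v{S}tefankovi\v{c} \cite{SS}, who encode polynomial equations in tensor rank.
We borrow their device of adjoining rank-one slices, which is also used in \cite{Has}, and Strassen's link between tensor rank and commuting matrices \cite{Str,Koi}.
In those encodings the number of slices, which is our alphabet size, grows with the system.
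We need a fixed number of slices, uniqueness of the decomposition, and control of all nearby approximate decompositions.
Zubia and Jansen \cite{ZJ} showed that identifiability is hard to decide for parametrized subfamilies of hidden Markov models.
In contrast, we put no constraint on the parameters.

Section \ref{s2} states the results, and Section \ref{s3} collects the tools.
Section \ref{s4} constructs a tensor with a prescribed singularity, and Section \ref{s5} converts it to a hidden Markov model.
Section \ref{s6} derives the consequences for estimation and testing.

\section{Summary of results}\label{s2}
\subsection{Singular points in hidden Markov model}
Let $\cX=\{1,\ldots,d\}$ be the set of hidden states and $\cY=\{1,\ldots,m\}$ the set of outputs.
A parameter is a pair $\theta=(W,V)$ of transition matrices $W(x|x')$ and $V(y|x)$.
The strictly positive pairs form an open subset $\Theta_d$ of an affine space of dimension $l:=d(d+m-2)$.
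With $D_y:=\diag(V(y|x))_x$ and the stationary distribution $\pi$ of $W$, the distribution of $k$ consecutive outputs is
\[
P^k_\theta(y_1,\ldots,y_k)=\one^TWD_{y_k}\cdots WD_{y_1}\pi .
\]
We call $\theta_0\in\Theta_d$ \emph{identifiable from $k$ letters} when only its relabelings produce $P^k_{\theta_0}$.
Here the competitors are all pairs with at most $d$ states, possibly with zero entries, started from any of their stationary distributions.
We call $\theta_0$ \emph{identifiable} when this holds for some $k$.

We put $\Delta_k(\theta):=|P^k_\theta-P^k_{\theta_0}|$.
The symbols $\lesssim$ and $\asymp$ denote inequalities up to constant factors in a neighborhood of the base point.
The constants may depend on the model and on $k$, but not on the sample size $n$.

\begin{theorem}\label{T1}
Let $m\ge9$, and let $f:\bR^p\to\bR^{p'}$ be a polynomial map without constant or linear terms.
For every sufficiently large $d$, there are $\theta_0\in\Theta_d$ with distinct emission distributions and analytic coordinates $(\xi,\zeta)\in\bR^p\times\bR^{l-p}$ centered at $\theta_0$ such that
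\begin{equation}\label{normal}
\frac1nD(P^n_{\theta_0}\|P^n_\theta)\asymp\Delta_k(\theta)^2\asymp|f(\xi)|^2+|\zeta|^2
\end{equation}
for each $k\ge2d$, uniformly in $n\ge k$.
If $0$ is the only real zero of $f$, then $\theta_0$ is identifiable.
\end{theorem}

Linear terms are excluded only because they correspond to the regular coordinates $\zeta$.

\subsection{Estimation at singular points}
Let $\kappa(\theta_0)$ be the infimum of the numbers $\kappa$ such that $\Delta_k(\theta)\gtrsim|\theta-\theta_0|^\kappa$ for some $k$.
For an identifiable $\theta_0$ and any such $\kappa$, the estimator of \cite{Hay} with a large enough $k$ has error $O_P(n^{-1/(2\kappa)})$ by Lemma \ref{Lest}.
We measure errors by the Euclidean distance minimized over relabelings, which we denote by $\dist$.

\begin{theorem}\label{T2}
\begin{description}
\item[(1)] Every identifiable $\theta_0\in\Theta_d$ satisfies $\kappa(\theta_0)\le 9^{5d^2+dm}$.
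\item[(2)] Fix $m\ge9$. For every sufficiently large $d$, there is an identifiable $\theta_0\in\Theta_d$ with
\[
\kappa:=\kappa(\theta_0)\ge 2^{d^{2-o(1)}}
\]
at which the optimal rate is $n^{-1/(2\kappa)}$.
That is, there are $c>0$ and $\theta_n\to\theta_0$, all with the same emission matrix $V$, such that every estimator $\tilde\theta_n$ satisfies
\begin{equation}\label{twopoint}
\liminf_{n\to\infty}\max_{\theta\in\{\theta_0,\theta_n\}}
P_\theta\big\{\dist(\tilde\theta_n,\theta)\ge c\,n^{-1/(2\kappa)}\big\}\ge\frac14 ,
\end{equation}
and the estimator of \cite{Hay} attains this rate under both parameters.
\end{description}
\end{theorem}

Thus, as $\varepsilon\to0$, accuracy $\varepsilon$ can require of order $\varepsilon^{-2\kappa}$ observations with $\kappa=2^{d^{2+o(1)}}$, even when $V$ is known.
Some condition on the alphabet is necessary, because $\kappa(\theta_0)=1$ for every identifiable $\theta_0$ when $m=2$ (Appendix \ref{AC}).

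\subsection{$\chi^2$-test at singular points}
Let $S_n$ be the test statistic of \cite{Hay}, which we recall in Section \ref{s33}.
At regular points, its limit is the $\chi^2$-distribution with $\nu:=m^k-m^{k-1}-l$ degrees of freedom.

\begin{theorem}\label{T3}
Let $m=9$. For infinitely many $d$, there are $k=2\log_6d+O(1)$, $p=d^{2-o(1)}$, and a point $\theta_0\in\Theta_d$ that is identifiable from $k$ letters, under which $S_n$ converges in distribution to the mixture
\[
\tfrac12\chi^2_{\nu+p-1}+\tfrac12\chi^2_{\nu+p}.
\]
For any fixed significance level in $(0,1)$, the limiting probability that the $\chi^2_\nu$-test rejects the true number of states tends to $1$ as $d\to\infty$.
\end{theorem}

\section{Preparation}\label{s3}
\subsection{Equivalence of analytic maps}
Let $F$ and $F'$ be germs of analytic vector-valued maps on pointed manifolds $\mathcal M$ and $\mathcal M'$, vanishing at the base points.
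We write $F\approx F'$ when there are pointed analytic germs $\varphi:\mathcal M\to\mathcal M'$ and $\psi:\mathcal M'\to\mathcal M$ such that
\begin{equation}\label{equiv}
|F'\circ\varphi|+|\psi\circ\varphi-\mathrm{id}|\lesssim|F|,\qquad
|F\circ\psi|+|\varphi\circ\psi-\mathrm{id}|\lesssim|F'| .
\end{equation}
Analytic germs are Lipschitz, so this relation is transitive.

\begin{lemma}\label{Lnormal}
Assume that $F\approx f$, where $f$ is defined on $(\bR^p,0)$ and $df(0)=0$.
Then there are analytic coordinates $(\xi,\zeta)$ on $\mathcal M$ such that $\psi(\xi)=(\xi,0)$ and $|F|\asymp|f(\xi)|+|\zeta|$.
\end{lemma}
\begin{proof}
Since $\varphi(\psi(\xi))=\xi+O(|\xi|^2)$, the map $\psi$ is an immersion.
Choose coordinates with $\psi(\xi)=(\xi,0)$.
The upper bound follows from $|F\circ\psi|\lesssim|f|$.
The first inequality of \eqref{equiv} gives $|f(\varphi)|+|\varphi-\xi|+|\zeta|\lesssim|F|$, which implies the lower bound.
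\end{proof}

\subsection{Matrix programs}
An \emph{$(h,N)$-program} is a sequence $X_1,\ldots,X_h$ of $N\times N$ matrices, with $h\ge2$.
Each $X_j$ is an input, or $X_aX_b$, or $X_aB+AX_b$, where $a,b<j$ and $A,B$ are constant real matrices.
Some of the $X_j$ are declared to be outputs.
The program computes a polynomial map $F(u)$ of the input entries $u$, with $F(0)=0$.
Every such polynomial map is computed by some program with $N=1$.

Any linear map on $L\times L$ matrices is a sum of $L^4$ maps of the form $X\mapsto AXB$.
Applying such maps to one tensor factor at a time, we obtain the following.

\begin{lemma}\label{Lloc}
Let $N=L^t$. A tensor product of $t$ linear maps on $L\times L$ matrices can be applied to an $N\times N$ matrix in $O(tL^4)$ steps.
\end{lemma}

\subsection{Histogram statistic}\label{s33}
Fix $k\ge2$, and let $Q_n$ be the cyclic histogram of $k$-letter words in $Y_1,\ldots,Y_n$.
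It is \emph{stationary}, i.e., its two $(k-1)$-letter marginals agree.
For a stationary $Q$, we define
\[
I_\theta(Q):=\min_R\sum_{z_1,\ldots,z_k}R(z_1,\ldots,z_k)
\log\frac{R(z_k|z_1,\ldots,z_{k-1})}{W(x_k|x_{k-1})V(y_k|x_k)},\qquad z_i=(x_i,y_i),
\]
where $R$ runs over the stationary distributions on $(\cX\times\cY)^k$ with output marginal $Q$.
Up to a shift of the output index, this is the minimized divergence of transition matrices in \cite{Hay}.
We put $S_n:=2n\inf_{\theta\in\Theta_d}I_\theta(Q_n)$.
The estimator $\hat\theta_n$ is any point at which $I_\theta(Q_n)$ is within $n^{-2}$ of the infimum.

\begin{proposition}[{\cite{HW}, \cite[Section 3 and Appendix C]{Hay}}]\label{Pquad}
Under $\theta_0\in\Theta_d$, the vector $\sqrt n(Q_n-P^k_{\theta_0})$ converges to a centered Gaussian vector.
Its covariance $\Sigma$ is nondegenerate on the $(m^k-m^{k-1})$-dimensional tangent space of the stationary distributions.
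As $(\theta,Q)\to(\theta_0,P^k_{\theta_0})$, we have
\[
2I_\theta(Q)=(1+o(1))\,(Q-P_\theta^k)^T\Sigma^{-1}(Q-P^k_\theta).
\]
\end{proposition}

The expansion is uniform in $\theta$ because $I_\theta$ is the Legendre transform of the logarithm of a Perron--Frobenius eigenvalue, which is jointly analytic in $\theta$ and the natural parameter.

\begin{lemma}\label{Lest}
Let $\theta_0$ be identifiable from $k$ letters.
Assume that the true parameters satisfy $\theta_n\to\theta_0$ and $\Delta_k(\theta_n)=O(n^{-1/2})$.
Then $\dist(\hat\theta_n,\theta_0)\to0$ in probability, and $\Delta_k(\hat\theta_n)=O_P(n^{-1/2})$.
\end{lemma}
\begin{proof}
Uniform mixing gives $Q_n-P^k_{\theta_0}=O_P(n^{-1/2})$.
Comparison with $I_{\theta_0}(Q_n)$ gives $I_{\hat\theta_n}(Q_n)=O_P(1/n)$.
Consider any sequence of pairs $(\theta,Q)$ with $Q\to P^k_{\theta_0}$ and $I_\theta(Q)\to0$.
Take a limit point of $\theta$ and of the minimizing $R$.
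By lower semicontinuity, the divergence vanishes there.
Hence the limit of $R$ is a stationary $k$-letter distribution of the limiting pair, and its output marginal is $P^k_{\theta_0}$.
So the limiting pair is a relabeling of $\theta_0$.
This proves consistency, and Proposition \ref{Pquad} gives the rate.
\end{proof}

\section{Tensor decomposition with prescribed singularity}\label{s4}
Throughout this section, $m\ge9$ and $F$ is computed by an $(h,N)$-program.

\subsection{Commuting pair}
We first express the program as a completion problem for two commuting matrices.

\begin{lemma}\label{Lcomm}
There is a commuting pair $(Z_1^0,Z_2^0)$ of upper triangular $\rho\times\rho$ matrices, where $Z_2^0$ has distinct diagonal entries, with the following structure.
The two matrices contain a set $\cB$ of disjoint $N\times N$ \emph{free blocks}, with $\rho\le N|\cB|=O(h^2N)$.
Some free blocks of the first matrix are \emph{input blocks}, and the first matrix also has \emph{output blocks}, which are not free.
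Call a pair \emph{admissible} when it differs from $(Z^0_1,Z^0_2)$ only in free blocks and output blocks.
\begin{description}
\item[(1)] For each $u$, exactly one admissible commuting pair $(Z_1(u),Z_2(u))$ has increment $u$ in the input blocks.
It is polynomial in $u$, it is upper triangular with unchanged diagonals, and its increment in the output blocks is $F(u)$.
\item[(2)] If an admissible direction $(\dot Z_1,\dot Z_2)$ vanishes in the input blocks and $[\dot Z_1,Z^0_2]+[Z^0_1,\dot Z_2]=0$, then it is zero.
\end{description}
\end{lemma}
\begin{proof}
\noindent{\it Step 1:}
For each step $j$ of the program, we create a node $j$ with a \emph{left} unknown $X_j$.
If the step is not an input, node $j$ also has a left unknown $L_j$ and a \emph{right} unknown $R_j$, and we create a node $j'$ with a right unknown $R_{j'}$.
If $a,b$ are the operands of step $j$, we attach the following equations to ordered pairs of nodes:
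\begin{gather*}
(a,j'):\ X_a-R_{j'}=0,\qquad (j,j'):\ L_j-R_{j'}=0,\qquad (b,j):\ X_b-R_j=0,\\
(j,j):\ L_jR_j-X_j=0\quad\text{or}\quad L_jB+AR_j-X_j=0 .
\end{gather*}
For each output $j$, we create a node $j''$ and attach the expression $X_j$ to $(j,j'')$.
These pairs are distinct, and the equations determine all unknowns successively from the inputs.

We give each unknown its own index, except that $L_j$ and $R_j$ share an index when step $j$ is a product.
Let $U$ be a block matrix with rows labeled by nodes and columns by indices, and let $U'$ have the transposed shape.
A left unknown of node $i$ with index $c$ is the increment of block $(i,c)$ of $U$.
Its coefficient in the expression attached to $(i,j)$ is placed in block $(c,j)$ of the base matrix $U'_0$.
Right unknowns and the base matrix $U_0$ are treated symmetrically, and the remaining base blocks are zero.
Then block $(i,j)$ of $UU'-U_0U'_0$ is the expression attached to $(i,j)$, whenever there is one.

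\noindent{\it Step 2:}
Let $\Lambda_1,\Lambda_2,\Lambda_3$ be diagonal matrices whose diagonal entries are all distinct, and put
\[
Z_1=\begin{pmatrix}0&U&C\\0&I&U'\\0&0&0\end{pmatrix},\qquad
Z_2=\begin{pmatrix}\Lambda_1&H&0\\0&\Lambda_2&H'\\0&0&\Lambda_3\end{pmatrix}.
\]
The $(1,2)$ and $(2,3)$ parts of $[Z_1,Z_2]$ vanish exactly when $H=U\Lambda_2-\Lambda_1U$ and $H'=\Lambda_2U'-U'\Lambda_3$.
The $(1,3)$ part then equals $(C-UU')\Lambda_3-\Lambda_1(C-UU')$, which vanishes exactly when $C=UU'$.
We define the base pair from $U_0,U_0'$ by these three formulas.

The free blocks are the blocks of the unknowns in $U$ and $U'$, the blocks of $C$ with nothing attached, and all blocks of $H$ and $H'$.
The last ones alone give $N|\cB|\ge\rho$.
The output blocks are the blocks $(j,j'')$ of $C$.
Now (1) follows from Step 1.
The same argument over $\bR[\epsilon]/(\epsilon^2)$ proves (2).
\end{proof}

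We can increase $\rho$ by any amount, by appending zeros to the diagonal of $Z_1^0$ and new distinct numbers to that of $Z_2^0$.
This \emph{padding} preserves everything except the bound $\rho\le N|\cB|$.

\subsection{Construction of the tensor}\label{s42}
We choose independent vectors $e_0,e_1,e_2$ and $g_\mu,g'_\mu$ $(\mu=1,2,3)$ in $\bR^m$, and extend them to a basis.
This is where nine symbols are needed.

Put $\cC:=\bR^\rho$, and number the free blocks by $\beta=1,\ldots,|\cB|$.
Let $c(\beta)\in\{1,2\}$ indicate the matrix that contains block $\beta$.
Let $\varepsilon_{\beta i},\varepsilon'_{\beta i}\in\cC$ be the coordinate vectors of the $i$-th row and the $i$-th column of this block.
We introduce a space $\cD$ with basis $\delta_{\beta i}$ and a space $\cP$ with basis $p_\omega$, where $\omega=(\mu,\beta,i)$ and $1\le i\le N$.
We identify $\bR^r=\cC\oplus\cD\oplus\cP$ and put
\[
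v^\pm_\omega:=g_\mu+\beta g'_\mu\pm i\,e_{c(\beta)},\qquad
a_\omega:=\varepsilon_{\beta i}+\mu\delta_{\beta i},\qquad
b_\omega:=\varepsilon'_{\beta i}+\mu\delta_{\beta i}.
\]
Our tensor in $\bR^m\otimes\bR^r\otimes\bR^r$ is
\begin{equation}\label{T0}
T^0:=\underbrace{e_0\otimes I_\cC+e_1\otimes Z^0_1+e_2\otimes Z_2^0}_{T^{\rm core}}
+\sum_\omega v_\omega^+\otimes p_\omega\otimes b_\omega
+\sum_\omega v_\omega^-\otimes a_\omega\otimes p_\omega .
\end{equation}
The rank-one spectral projections of $Z_2^0$ split $T^{\rm core}$ into $\rho$ \emph{core terms} of rank one.
The two sums consist of the \emph{plus terms} and the \emph{minus terms}, with $q:=3N|\cB|$ of each kind.
We write all $d:=\rho+2q$ terms as $\tau^0_x=v_x\otimes a_x\otimes b_x$, $x=1,\ldots,d$.
Note that $r\le d$.
The following lemma is proved in Appendix \ref{AA}.

\begin{lemma}\label{Lrigid}
The matrices $v_x\otimes b_x$ have the following properties, and so do the matrices $v_x\otimes a_x$.
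\begin{description}
\item[(1)] They are linearly independent, and every rank-one matrix in their span is a multiple of one of them.
\item[(2)] If $\sum_{x'}c_{x'}v_{x'}\otimes b_{x'}\in\bR^m\otimes b_x+v_x\otimes\bR^r$, then $c_{x'}=0$ for $x'\ne x$.
\end{description}
\end{lemma}

The plus and minus terms serve to make exactly the free blocks adjustable.
To see this, for $\alpha_\omega,\alpha'_\omega\in\cC\oplus\cD$ we define
\[
M(\alpha,\alpha'):=\sum_\omega v^+_\omega\otimes\alpha_\omega\otimes b_\omega+\sum_\omega v^-_\omega\otimes a_\omega\otimes\alpha'_\omega .
\]
Let $\mathcal L$ be the space of tensors $e_1\otimes E_1+e_2\otimes E_2$ with $(E_1,E_2)$ supported on the free blocks.

\begin{lemma}\label{Lmod}
The linear map $M$ is injective, and its image meets $\bR^m\otimes\cC\otimes\cC$ exactly in $\mathcal L$.
\end{lemma}
\begin{proof}
Assume that $M(\alpha,\alpha')\in\bR^m\otimes\cC\otimes\cC$, and fix $\mu$.
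The vectors $a_{\mu\beta i}$ form a basis of a complement of $\cC$ in $\cC\oplus\cD$, and so do the vectors $b_{\mu\beta i}$.
With respect to these two splittings, the $g_\mu$- and $g'_\mu$-slices of $M(\alpha,\alpha')$ have no $\cC\otimes\cC$ component.
Hence both slices vanish.

Expand $\alpha_{\mu\beta j}$ and $\alpha'_{\mu\beta' i}$ in these splittings.
Their $\cC$ components must vanish.
Let $s$ be the coefficient of $a_{\mu\beta' i}$ in $\alpha_{\mu\beta j}$, and $s'$ the coefficient of $b_{\mu\beta j}$ in $\alpha'_{\mu\beta' i}$.
The remaining conditions are $s(1,\beta)+s'(1,\beta')=0$.
So $s=s'=0$ for $\beta\ne\beta'$, and $s'=-s$ is arbitrary for $\beta=\beta'$.
Since $v^+_{\mu\beta j}-v^-_{\mu\beta i}=(i+j)e_{c(\beta)}$, we obtain
\[
M(\alpha,\alpha')=\sum_\beta e_{c(\beta)}\otimes\sum_{\mu,i,j}X_{\mu\beta}(i,j)\,a_{\mu\beta i}\otimes b_{\mu\beta j},
\]
where the $N\times N$ matrices $X_{\mu\beta}$ parametrize these $(\alpha,\alpha')$ bijectively.
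The components involving $\cD$ vanish exactly when $\sum_\mu\mu X_{\mu\beta}=\sum_\mu\mu^2X_{\mu\beta}=0$ for each $\beta$.
The value in the free block $\beta$ is $\sum_\mu X_{\mu\beta}$.
Both claims now follow from the invertibility of the Vandermonde matrix.
\end{proof}

\subsection{Properties of the decomposition}
For a tensor $T$, we denote its $r\times r$ slices by $T_y$.
Let $\Gamma(j)$ be the maximum of $\dim\sum_yT^0_y\cU$ over the $j$-dimensional subspaces $\cU\subset\bR^r$.
Let $\Gamma'(j)$ be the same quantity for the transposed slices.
We will need the following conditions.
\begin{description}
\item[A1] Each of the families $\{v_x\}$, $\{a_x\}$, $\{b_x\}$ lies in an open half-space, and no two $v_x$ are proportional.
\item[A2] Each of the families $\{v_x\otimes a_x\}$ and $\{v_x\otimes b_x\}$ is linearly independent.
\item[A3] Starting from $1$, the iterates of $\Gamma$ and those of $\Gamma'$ reach $r$ within $j_0$ steps, where $j_0<r$.
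\end{description}
The $d$-tuples $\tau=(\tau_x)$ of rank-one tensors form an analytic manifold, with base point $\tau^0$.
On it we define $R(\tau):=\sum_x\tau_x-T^0$.
Let $\iota$ be the linear map that places an output vector in the output blocks of the $e_1$-slice.

\begin{theorem}\label{Ttensor}
The decomposition \eqref{T0} has the following properties.
\begin{description}
\item[(1)] Conditions {\bf A1}--{\bf A3} hold. Without padding, $d=O(h^2N)$ and we can take $j_0\le\log_6d+O(1)$.
\item[(2)] We have $R\approx F$. The corresponding map $u\mapsto\tau(u)$ keeps every $v_x$ fixed and satisfies $R(\tau(u))=\iota F(u)$.
\item[(3)] If $F^{-1}(0)=\{0\}$, then \eqref{T0} is, up to order, the only decomposition of $T^0$ into at most $d$ rank-one tensors.
\end{description}
\end{theorem}
\begin{proof}
\noindent{\it Step 1 (Proof of (1)):}
The vectors $v_x$ are distinct, and the sum of their coefficients of $e_0,g_1,g_2,g_3$ is $1$.
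The vectors $a_x$ of the core terms form a basis of $\cC$, so some functional on $\cC$ is positive on them.
Extend it by large positive values on all $\delta_{\beta i}$ and $p_\omega$.
The same works for the $b_x$.
This gives {\bf A1}, and Lemma \ref{Lrigid} gives {\bf A2}.

The function $\cU\mapsto\dim\sum_yT^0_y\cU$ is submodular, and a generic $\cU$ attains $\Gamma(\dim\cU)$.
Using two generic hyperplanes of a generic $(j+1)$-dimensional subspace, we see that $\Gamma$ is concave.
Let $\cU$ be spanned by $\cC\oplus\cD$ and the $p_\omega$ with $\mu=1$.
The $e_0$-slice maps $\cU$ onto $\cC$.
The $g_\mu$-slice maps $\cC\oplus\cD$ onto the span of the $p_{\mu\beta i}$, and the $g_1$-slice maps $p_{1\beta i}$ to $a_{1\beta i}$.
Hence $\Gamma(r-2N|\cB|)=r$.
By concavity, $\Gamma(j)>j$ for $0<j<r$.
The same holds for $\Gamma'$, which gives {\bf A3}.

Without padding, $r\le5N|\cB|$, so $\Gamma(j)\ge\min(5j/3,r)$.
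Moreover, for $\beta\neq\beta'$, the images of $\delta_{\beta i}+\delta_{\beta' i}$ span the six vectors $p_{\mu\beta i},p_{\mu\beta' i}$.
Pairing off the blocks, we get $\Gamma(j)\ge6j$ for $j\le r/15$.
These two bounds and their analogues for $\Gamma'$ give the estimate of $j_0$.

\noindent{\it Step 2 (The family $\tau(u)$):}
We take as core terms the spectral decomposition of $e_0\otimes I_\cC+e_1\otimes Z_1(u)+e_2\otimes Z_2(u)$.
This tensor differs from $T^{\rm core}+\iota F(u)$ by an element of $\mathcal L$.
By Lemma \ref{Lmod}, a unique $M(\alpha,\alpha')$ cancels that element.
We replace $p_\omega$ by $p_\omega+\alpha_\omega$ in the plus terms and by $p_\omega+\alpha'_\omega$ in the minus terms.
The resulting $\tau(u)$ is analytic, keeps each $v_x$ fixed, and satisfies $R(\tau(u))=\iota F(u)$.

For a general $\tau$, let $\varphi(\tau)$ be the increment in the input blocks of the sum of the terms with core indices.
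Then $\varphi(\tau(u))=u$.

\noindent{\it Step 3 (Proof of (2)):}
Put $\Phi(\tau,o):=R(\tau)-\iota o$.
We show that a tangent vector $(\dot\tau,\dot o)$ at $(\tau^0,0)$ is zero if both $d\Phi$ and $d\varphi$ annihilate it.
Write
\[
\dot\tau_x=\dot v_x\otimes a_x\otimes b_x+v_x\otimes\dot a_x\otimes b_x+v_x\otimes a_x\otimes\dot b_x .
\]
Let $x$ be the plus term with index $\omega$.
Taking the $p_\omega$-coordinate of the second factor in $\sum_{x'}\dot\tau_{x'}=\iota\dot o$, we get
\[
\dot v_x\otimes b_x+v_x\otimes\dot b_x+\sum_{x'}(p_\omega^T\dot a_{x'})\,v_{x'}\otimes b_{x'}=0 .
\]
By Lemma \ref{Lrigid}(2), $p_\omega^T\dot a_{x'}=0$ for $x'\ne x$.
Since this holds for all $\omega$, we obtain $\dot\tau_x=v^+_\omega\otimes\alpha_\omega\otimes b_\omega$ with $\alpha_\omega\in\cC\oplus\cD$.
The minus terms are treated symmetrically.
So the variation $\dot T$ of the sum of the core terms satisfies $\dot T+M(\alpha,\alpha')=\iota\dot o$.

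We normalize the core terms so that $\dot v_x$ has no $e_0$ component.
The $e_0$-slice then reads $\sum_{\rm core}(\dot a_xb_x^T+a_x\dot b_x^T)=0$.
Here the $a_x$ and the $b_x$ are dual bases of $\cC$.
Hence $\dot a_x=Xa_x$ and $\dot b_x=-X^Tb_x$ for some matrix $X$ on $\cC$.
Therefore $\dot T\in\bR^m\otimes\cC\otimes\cC$, and its $e_1$- and $e_2$-slices satisfy the linearized commutation relation.
By Lemma \ref{Lmod}, $M(\alpha,\alpha')\in\mathcal L$.
So these two slices form an admissible direction, and all other slices of $\dot T$ vanish.
Lemma \ref{Lcomm}(2) now gives $\dot T=0$.

As $Z_2^0$ has simple spectrum, $X$ is diagonal in its eigenbasis, and $\dot\tau_x=0$ for each core term.
Since the free blocks and the output blocks are disjoint, $\dot o=0$ and $M(\alpha,\alpha')=0$.
Hence $\alpha=\alpha'=0$, as required.

Thus $\Phi$ vanishes on the submanifold $\{(\tau(u),F(u))\}$, whose tangent space at the base point is all of $\ker d\Phi$.
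Consequently, $|\Phi|$ is locally comparable to the distance from this submanifold.
Setting $o=0$, we find for each $\tau$ a point $u$ with $|\tau-\tau(u)|+|F(u)|\lesssim|R(\tau)|$.
Then $|\varphi(\tau)-u|\lesssim|R(\tau)|$, so we may replace $u$ by $\varphi(\tau)$.
Together with Step 2, this proves \eqref{equiv}.

\noindent{\it Step 4 (Proof of (3)):}
Let $T^0=\sum_{x\le d}v'_x\otimes a'_x\otimes b'_x$, where zero terms are allowed.
Let $\mathcal S$ be the span of the $v'_x\otimes b'_x$.
It contains every slice of $T^0$ along the second factor, and in particular the $q$ independent matrices $v_\omega^+\otimes b_\omega$.
So $\mathcal S$ is spanned by these matrices and by the $v'_x\otimes b'_x$ with $x$ in some set $J$ of size at most $d-q$.

We expand the slices in this spanning set, and project the second factor onto $\cC\oplus\cD$.
With $T^1$ denoting the sum of the core and minus terms, we get
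\begin{equation}\label{sub}
T^1-M(\alpha,0)=\sum_{x\in J}v'_x\otimes a''_x\otimes b'_x
\end{equation}
for some $\alpha$ and $a''_x$.
Along the third factor, the left side has the $q$ independent slices $v^-_\omega\otimes a_\omega$.
Repeating the argument, we find $\alpha'$ such that $T^{\rm core}-M(\alpha,\alpha')$ is a sum of at most $\rho$ rank-one tensors.

The $e_0$-slice of this tensor is $I_\cC$.
Hence there are exactly $\rho$ terms, and after scaling, their second and third factors are dual bases of $\cC$.
So all slices are supported on $\cC\otimes\cC$, and they commute.
By Lemma \ref{Lmod}, the $e_1$- and $e_2$-slices form an admissible commuting pair with unchanged output blocks.
By Lemma \ref{Lcomm}(1), its input satisfies $F(u)=0$.
Hence $u=0$, the pair is $(Z_1^0,Z_2^0)$, and $\alpha=\alpha'=0$.

The $d-q$ terms of $T^1$ have independent third factors.
So the slices of $T^1$ along the third factor span the same $(d-q)$-dimensional space as the matrices $v_x\otimes a_x$ of these terms.
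By \eqref{sub}, the $v'_x\otimes a''_x$ with $x\in J$ form a basis of that space.
By Lemma \ref{Lrigid}(1), the terms in \eqref{sub} are therefore the core and minus terms.
Hence $\mathcal S$ is the span of all $v_x\otimes b_x$, and it has dimension $d$.
Another application of Lemma \ref{Lrigid}(1) shows that the two decompositions coincide.
\end{proof}

\section{Hidden Markov model}\label{s5}
\subsection{Pair of transition matrices associated with a tensor}
Next we show that the equivalence problem of a suitable hidden Markov model is the decomposition problem of $T^0$, both globally and locally.

\begin{lemma}\label{Lhmm}
Assume {\bf A1}--{\bf A3}.
There is $\theta_0\in\Theta_d$ with distinct emission distributions such that the following hold for every $k\ge2j_0+2$.
\begin{description}
\item[(1)] We have $(P^k_\theta-P^k_{\theta_0})\approx R$, through a map $\tau\mapsto\theta(\tau)$ that does not depend on $k$.
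The emission distributions of $\theta(\tau)$ are the normalized first factors of $\tau$.
\item[(2)] The output process of $\theta(\tau)$ is a process $\Pi_T$ that depends only on $T=\sum_x\tau_x$.
It is defined for all $T$ near $T^0$, and its word probabilities are analytic in $T$.
\item[(3)] If $T^0$ has only one decomposition into at most $d$ rank-one tensors, then $\theta_0$ is identifiable from $k$ letters.
\end{description}
\end{lemma}
\begin{proof}
\noindent{\it Step 1 (The base point):}
By {\bf A1}, we can change the basis of $\bR^m$ so that all $v_x$ have positive entries.
Choose generic vectors $\gamma,\lambda$ with $b_x^T\gamma>0$ and $\lambda^Ta_x>0$ for all $x$.
Let $A$ have columns $a_x$, and let $B$ have rows $b_x^T$.
After rescaling the factors and $\gamma$, each $v_x$ is a distribution, $\lambda^TA=\one^T$, and $\pi:=B\gamma$ is a distribution.
We put $V^0(y|x):=v_x(y)$, so that $T^0_y=AD_yB$.

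Put $\eta:=A\pi$ and $\ell:=B^T\one$, and consider the affine space
\[
\mathcal G:=\{G\in\bR^{r\times r}\mid G\eta=\gamma,\ G^T\ell=\lambda\}.
\]
For $G\in\mathcal G$, the matrix $W^0:=BGA$ satisfies $\one^TW^0=\one^T$ and $W^0\pi=\pi$.
It equals $\pi\one^T$ at $G=\gamma\lambda^T\in\mathcal G$, so it is positive for nearby $G$.

For a word $w$, let $K_w$ be the corresponding product of the matrices $K_y:=GT^0_y$.
We claim that the vectors $K_w\gamma$ with $|w|=j_0$ span $\bR^r$ for generic $G\in\mathcal G$.
Since $\gamma$ is generic, there is a flag $\bR\gamma=\cU_1\subset\cdots\subset\cU_r$ such that $\cU'_j:=\sum_yT^0_y\cU_j$ has dimension $\Gamma(j)$ for all $j$.
The spaces $\cU'_j$ increase with $j$ and contain $\eta$.
The elements of $\mathcal G$ induce all linear maps $\bR^r/\bR\eta\to\bR^r/\bR\gamma$.
Hence some $G\in\mathcal G$ maps each $\cU'_j$ onto $\cU_{\Gamma(j)}$.
By {\bf A3}, the claim holds for this $G$, and so it holds generically.

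By transposition, the rows $\ell^TK_wG$ with $|w|=j_0$ also span generically.
Both properties persist for longer words, because $\sum_yK_y$ fixes $\gamma$ and $\ell^T$.
We fix $G$ with both properties and with $W^0>0$, and put $\theta_0:=(W^0,V^0)$.

\noindent{\it Step 2 (The map $\theta(\tau)$):}
For $\tau$ near $\tau^0$, we normalize the factors so that $v_x$ is a distribution and $\lambda^Ta_x=1$.
This defines $V$, $A_\tau$, and $B_\tau$.
Let $\varrho$ and $\phi$ be the Perron--Frobenius eigenvalue and left eigenvector of the positive matrix $B_\tau GA_\tau$.
We put
\[
W:=\varrho^{-1}\diag(\phi)\,B_\tau GA_\tau\,\diag(\phi)^{-1},\qquad\theta(\tau):=(W,V).
\]

For any $T$ near $T^0$, put $K_y:=GT_y$.
The matrix $\sum_yK_y$ has a simple eigenvalue $\varrho_T$ near $1$.
We choose analytic left and right eigenvectors $\ell_T,\gamma_T$ with $\ell_T^T\gamma_T=1$.
If $T=\sum_x\tau_x$, then $\sum_yK_y=GA_\tau B_\tau$.
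Hence $\varrho=\varrho_T$, we may take $\phi^T=\ell_T^TGA_\tau$, and the stationary distribution of $W$ is $\varrho^{-1}\diag(\phi)B_\tau\gamma_T$.
Substitution shows that a word $w$ has probability
\begin{equation}\label{Pi}
\Pi_T(w):=\varrho_T^{-|w|}\,\ell_T^TK_w\gamma_T .
\end{equation}
Appendix \ref{AB} shows that \eqref{Pi} defines a stationary process for every $T$ near $T^0$.
This proves (2).

\noindent{\it Step 3 (The map $\tau(\theta)$):}
We split a $k$-letter word into a past of length $j_0$, one present letter, and a future of length at least $j_0+1$.
Let $\sigma_x(\theta)$ be the joint probability of the word and of the present hidden state $x$.
By conditional independence,
\[
\sigma_x(\theta)=V(\cdot|x)\otimes\mathsf s_x\otimes\mathsf p_x,\qquad P^k_\theta=\sum_x\sigma_x(\theta),
\]
where $\mathsf s_x$ is the conditional distribution of the future, and $\mathsf p_x$ is the joint probability of the past and $x$.
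The substitution in Step 2 also gives
\begin{equation}\label{sigma}
\sigma_x(\theta(\tau))=(I\otimes O_T\otimes C_T)\tau_x .
\end{equation}
Here $O_T$ has rows $\varrho_T^{-k}\ell_T^TK_wG$, indexed by the futures $w$, and $C_T$ has rows $(K_w\gamma_T)^T$, indexed by the pasts $w$.
By Step 1, $O:=O_{T^0}$ and $C:=C_{T^0}$ have left inverses $O^+$ and $C^+$.
We define
\[
\tau_x(\theta):=(I\otimes O^+\otimes C^+)\sigma_x(\theta).
\]

The tuple $\sigma(\theta)$ determines $\theta$ whenever it is close to $\sigma(\theta_0)$, and it does so analytically.
Indeed, its marginals give $V$ and the $\mathsf s_x$, and $W$ solves the linear equations
\[
\mathsf s_x(yw)=\sum_{x'}W(x'|x)\,V(y|x')\,\mathsf s_{x'}(w).
\]
At $\theta_0$, the vector $(\mathsf s_{x'}(w))_w$ is the image of $a_{x'}$ under a fixed injective linear map, because $|w|\ge j_0$.
So the coefficient matrix has full column rank by {\bf A2}.

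\noindent{\it Step 4 (Proof of (1)):}
The tensor $R(\tau(\theta))$ is a linear function of $P^k_\theta-P^k_{\theta_0}$.
By \eqref{sigma}, both $\Delta_k(\theta(\tau))$ and $|\tau(\theta(\tau))-\tau|$ are $O(|R(\tau)|)$.
It remains to bound $\theta(\tau(\theta))-\theta$.

The map $I-OO^+$, applied to the future, annihilates $P^k_{\theta_0}$.
Hence
\begin{equation}\label{proj}
\sum_xV(\cdot|x)\otimes(I-OO^+)\mathsf s_x\otimes\mathsf p_x=O(\Delta_k(\theta)).
\end{equation}
By {\bf A2}, the matrices $V(\cdot|x)\otimes\mathsf p_x$ are uniformly independent near $\theta_0$.
So $(I-OO^+)\mathsf s_x=O(\Delta_k(\theta))$, and likewise $(I-CC^+)\mathsf p_x=O(\Delta_k(\theta))$.
By \eqref{sigma}, $\sigma(\theta(\tau(\theta)))=\sigma(\theta)+O(\Delta_k(\theta))$.
Step 3 now gives $\theta(\tau(\theta))=\theta+O(\Delta_k(\theta))$.

\noindent{\it Step 5 (Proof of (3)):}
The definitions of $\sigma$ and $\tau(\theta)$ apply to any competitor with the distribution $P^k_{\theta_0}$.
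Its tensors $\tau_x(\theta)$ sum to $T^0$, so they equal the $\tau^0_x$ after relabeling.
Thus the two independence properties used in Step 4 hold, and the right side of \eqref{proj} is zero.
We get $\sigma_x(\theta)=(I\otimes O\otimes C)\tau^0_x=\sigma_x(\theta_0)$, and hence $\theta=\theta_0$.
\end{proof}

\subsection{Local form of the divergence}
The following is the precise form of Theorem \ref{T1}, which is the case $F=f$ and $N=1$.

\begin{theorem}\label{Tmain}
Let $m\ge9$. Let $F$ be computed by an $(h,N)$-program, and assume that $F\approx f$ with $df(0)=0$.
There is $d_0$ with $N\le d_0=O(h^2N)$ such that the following holds for each $d\ge d_0$.
There are $\theta_0\in\Theta_d$ with distinct emission distributions, analytic coordinates $(\xi,\zeta)$, and $k_0\le2d$ with these properties.
\begin{description}
\item[(1)] The relation \eqref{normal} holds for $n\ge k\ge k_0$, and $V$ is constant on $\{\zeta=0\}$.
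\item[(2)] If $F^{-1}(0)=\{0\}$, then $\theta_0$ is identifiable from $k_0$ letters.
\item[(3)] If $d=d_0$, then $k_0\le2\log_6d+O(1)$.
\item[(4)] If $F=f$, then the output process at $(\xi,0)$ is $\Pi_{T^0+\iota F(\xi)}$.
\end{description}
\end{theorem}
\begin{proof}
Let $d_0$ be the number of terms in \eqref{T0} without padding.
Padding produces every larger $d$.
Put $k_0:=2j_0+2$.
Theorem \ref{Ttensor} and Lemma \ref{Lhmm} give
\[
(P^k_\theta-P^k_{\theta_0})\approx R\approx F\approx f .
\]
Together with Lemma \ref{Lnormal}, they prove all assertions except the first comparison in \eqref{normal}.
That comparison is proved in Appendix \ref{AB}.
\end{proof}

\section{Estimation and test at singular points}\label{s6}
\subsection{General bound on the exponent}
We use the following effective \L ojasiewicz inequality.

\begin{proposition}[\cite{Gw}]\label{PGw}
If a real polynomial $g$ of degree $\delta$ in $s$ variables has an isolated zero at $0$, then $|g(z)|\gtrsim|z|^{(\delta-1)^s+1}$ near $0$.
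\end{proposition}

\begin{proof}[Proof of Theorem \ref{T2}(1)]
Put $M_y:=WD_y\oplus W^0D^0_y$, $b:=(\pi,\pi^0)$, and $a:=(\one,-\one)$, where the superscript $0$ refers to $\theta_0$.
Then $P_\theta(w)-P_{\theta_0}(w)=a^TM_wb$ for every word $w$.

Regard the entries of the $M_y$ as indeterminates.
By Hilbert's basis theorem, there is $k$ such that each product of $k+1$ of these matrices is a combination of shorter products with polynomial coefficients.
By induction on $|w|$, we get $|a^TM_wb|\le C^{|w|}\Delta_k(\theta)$ for some constant $C$.
Hence, for a small constant $c>0$, the matrix
\[
S(\theta):=\sum_wc^{|w|}M_wbb^TM_w^T
\]
satisfies $0\le a^TS(\theta)a\lesssim\Delta_k(\theta)^2$.
For small $c$, it is also the unique solution of $S=bb^T+c\sum_yM_ySM_y^T$.

Now treat $\theta$, $\pi$, and $S$ as independent variables, and consider
\[
g:=|W\pi-\pi|^2+(\one^T\pi-1)^2+\Big|S-bb^T-c\sum_yM_ySM_y^T\Big|^2+(a^TSa)^2 .
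\]
This polynomial has degree at most $10$ in $s\le5d^2+dm$ variables.
By identifiability, $(\theta_0,\pi^0,S(\theta_0))$ is an isolated zero.
Substituting the stationary distribution for $\pi$ and $S(\theta)$ for $S$ in Proposition \ref{PGw}, we obtain $\Delta_k(\theta)^4\gtrsim|\theta-\theta_0|^{9^s+1}$.
\end{proof}

\subsection{Special cases}
\subsubsection{Nearly slowest rate}
Repeated squaring is the classical source of large \L ojasiewicz exponents.
To approach the bound above, we need nearly $d^2$ squarings with only $d$ states.
We perform them inside one matrix product, using the Ruzsa--Szemer\'edi configuration \cite{RS} built from Behrend's sets.

\begin{proposition}[\cite{Beh}]\label{PBeh}
The set $\{1,\ldots,L\}$ has a subset of size $L^{1-o(1)}$ with no nontrivial three-term arithmetic progression.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T2}(2)]
\noindent{\it Step 1 (The program):}
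Fix $\epsilon>0$.
Consider the pairs $a=(i,g)$ with $1\le i\le L/3$ and $g$ in a progression-free subset of $[1,L/3]$.
By Proposition \ref{PBeh}, we can fix $L$ so that their number $s$ is at least $L^{2-\epsilon}$.
We associate with $a$ the matrix units
\[
E_a:=E_{i,i+g},\qquad E'_a:=E_{i+g,i+2g},\qquad E''_a:=E_{i,i+2g}.
\]
Since $g'+g''=2g$ forces $g'=g''=g$, the equality $E_{a'}E'_{a''}=E''_a$ holds exactly when $a'=a''=a$.
This property passes to $t$-fold tensor products.
We label these products by $a=0,\ldots,s^t-1$, using expansions in base $s$.

Let the input be a matrix $X$ of size $N=L^t$.
Let $u_a$ be its coefficient of $E_a$, and put $u_{s^t}:=0$.
By Lemma \ref{Lloc}, we can compute $\sum_au_aE_a$ and $\sum_au_aE'_a$.
The coefficient of $E''_a$ in their product is $u_a^2$, so we can also compute $\sum_au_a^2E_a$.
The map $X\mapsto\sum_au_{a+1}E_a$ is a sum of $t$ tensor products of linear maps, one for each length of the carry.
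Therefore
\[
F(X):=\Big(X-\sum_au_aE_a,\ \sum_a(u_a^2-u_{a+1})E_a\Big)
\]
is computed in $h=O(t^2L^4)$ steps.
Its only zero is $X=0$.
The maps $X\mapsto u_0$ and $\xi\mapsto\sum_a\xi^{2^a}E_a$ show that $F\approx\xi^\kappa$ with $\kappa=2^{s^t}$.

Theorem \ref{Tmain} applies whenever $d\ge Ct^4L^{t+8}$, where $C$ is an absolute constant.
It gives an identifiable $\theta_0$ with $\Delta_k(\theta)\asymp|\xi|^\kappa+|\zeta|$, so $\kappa(\theta_0)=\kappa$.
For the largest permitted $t$, we have $L^t=d^{1-o(1)}$, and hence $\log_2\kappa\ge d^{2-\epsilon-o(1)}$.
Since $\epsilon$ is arbitrary, the bound on $\kappa$ follows.

\noindent{\it Step 2 (The rate):}
Let $\theta_n$ have coordinates $(c_1n^{-1/(2\kappa)},0)$.
It has the same emission matrix as $\theta_0$.
For a small $c_1>0$, the relation \eqref{normal} gives $D(P^n_{\theta_0}\|P^n_{\theta_n})\le1/2$.
By Pinsker's inequality, the total variation distance is at most $1/2$.
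As the emission distributions are distinct, $\dist(\theta_n,\theta_0)\asymp n^{-1/(2\kappa)}$.
Le Cam's two-point argument now gives \eqref{twopoint}.
Finally, $\Delta_k(\theta_n)=O(n^{-1/2})$, so Lemma \ref{Lest} gives the matching upper bound under both parameters.
\end{proof}

\subsubsection{Failure of the $\chi^2$-test}
Here we let nearly $d^2$ parameters act on the output distribution through a single nonnegative number.

\begin{proof}[Proof of Theorem \ref{T3}]
Let $N=2^t$ and $F(X):=\operatorname{tr}(X^TX)E_{11}$.
The transposition and the map $X\mapsto\operatorname{tr}(X)E_{11}$ are tensor powers of linear maps on $2\times2$ matrices.
By Lemma \ref{Lloc}, $F$ is computed in $O(t)$ steps.
We apply Theorem \ref{Tmain} with $f=F$ and $d=d_0=O(t^22^t)$.
Then $p=4^t=d^{2-o(1)}$.
We take $k:=\max(k_0,\lceil2\log_6d\rceil)$, so that $\nu$ is of order $d^{2\log_69}$.

By Theorem \ref{Tmain}(4), $P^k_{(\xi,0)}$ is an analytic function of $|\xi|^2$.
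Hence there are a linear map $J$ and a vector $w$ such that
\[
P^k_\theta-P^k_{\theta_0}=J\zeta+|\xi|^2w+o(|\zeta|+|\xi|^2).
\]
By \eqref{normal}, the map $(\zeta,s)\mapsto J\zeta+sw$ is injective.
So the set $\mathcal H:=\{J\zeta+sw\mid s\ge0\}$ is a half-space of dimension $l-p+1$.

By Lemma \ref{Lest}, the minimization in $S_n$ may be restricted to $|\zeta|+|\xi|^2=O_P(n^{-1/2})$.
By Proposition \ref{Pquad}, $S_n$ converges to the squared $\Sigma^{-1}$-distance from an $N(0,\Sigma)$ vector to $\mathcal H$.
The ambient dimension is $\nu+l$.
So the limit is the sum of a $\chi^2_{\nu+p-1}$ variable and $\min(Z,0)^2$, where $Z$ is an independent standard Gaussian variable.
This is the stated mixture.

For a fixed level, the critical value is $\nu+O(\sqrt\nu)$.
Since $2\log_69<2.5$, we have $p/\sqrt{\nu+p}\to\infty$.
By Chebyshev's inequality, the limiting rejection probability tends to $1$.
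\end{proof}

\section{Conclusion}
We have shown that the interior of the hidden Markov model with nine output symbols contains every real polynomial singularity.
As a consequence, identifiability guarantees a rate $n^{-1/(2\kappa)}$ with $\kappa=2^{O(d^2)}$ for a fixed alphabet, and the power $d^2$ cannot be lowered.
Table \ref{tab} compares this with other situations.

\begin{table}[h]
\centering
\caption{Optimal rates of parameter estimation}\label{tab}
\begin{tabular}{|l|l|}
\hline
Situation & Rate\\
\hline
Invertible Fisher information \cite{BRR,Hay} & $n^{-1/2}$\\
Strongly identifiable mixtures of $d$ components, worst case \cite{HK} & $n^{-1/(4d-2)}$\\
Identifiable $\theta_0\in\Theta_d$, $m=2$ (Appendix \ref{AC}) & $n^{-1/2}$\\
Identifiable $\theta_0\in\Theta_d$, fixed $m\ge9$, worst case (Theorem \ref{T2}) & $n^{-1/(2\kappa)}$, $\log_2\kappa=d^{2+o(1)}$\\
\hline
\end{tabular}
\end{table}

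Theorem \ref{T3} does not contradict the $\chi^2$ limit theorem of \cite{Hay}, which assumes regularity.
It shows that this assumption cannot be replaced by positivity and identifiability.
Without it, the resulting model selection can discard the true number of states with probability close to one.

Our examples are special points with a singular matrix $W$, and they say nothing against the usual theory at a fixed generic parameter.
The constants in our bounds depend on the model, and we have not estimated them.
Two problems remain open.
One is to find the smallest alphabet for which these phenomena occur, which lies between three and nine symbols for the slow rates.
The other is to remove the term $o(1)$ in Theorem \ref{T2}.

\appendix
\section{Proof of Lemma \ref{Lrigid}}\label{AA}
By symmetry, it suffices to treat the matrices $v_x\otimes b_x$.
We divide the terms into groups.
One group consists of the core terms, and the group $(\mu,\beta)$ consists of the plus and minus terms with these two indices.
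The definitions in Section \ref{s42} give the following facts.
\begin{description}
\item[(a)] The vectors $b_x$ of the core are independent. So are the vectors $b_x$ of all the groups with a fixed $\mu$, taken together.
\item[(b)] The spans of the $b_x$ of two different groups meet only in $0$.
\end{description}
For (b), compare first the $\cP$ components and then the $\cD$ components.
For $(\mu,\beta)$ and $(\mu',\beta)$, note also that
$\sum_ic_i(\varepsilon'_{\beta i}+\mu\delta_{\beta i})=\sum_ic'_i(\varepsilon'_{\beta i}+\mu'\delta_{\beta i})$ gives $c=c'$ and $(\mu-\mu')c=0$.

Let $S=\sum_xc_xv_x\otimes b_x$.
Let $b[\mathrm{core}]$ and $b[\mu,\beta]$ be the sums of $c_xb_x$ over the respective groups.
The $e_0$-row of $S$ is $b[\mathrm{core}]$.
The $g_\mu$- and $g'_\mu$-rows form the matrix
\begin{equation}\label{rows}
\sum_\beta(1,\beta)^T\otimes b[\mu,\beta].
\end{equation}
By (a), this matrix has rank two as soon as two of the $b[\mu,\beta]$ are nonzero.

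Assume that $S$ has rank at most one.
Then, for each $\mu$, at most one $b[\mu,\beta]$ is nonzero, and every nonzero group sum is a row of $S$.
By (b), at most one group sum is nonzero, so by (a) all nonzero $c_x$ lie in one group.
Within a group, the $b_x$ are independent and no two $v_x$ are proportional.
Hence at most one $c_x$ is nonzero.
This proves (1).

Next assume that $S\in\bR^m\otimes b_x+v_x\otimes\bR^r$.
Any functional on $\bR^m$ that kills $v_x$ maps $S$ to a multiple of $b_x$.
If $x$ is not in the core, this and (b) give $b[\mathrm{core}]=0$.
For each $\mu$ that is not the index of $x$, both rows of \eqref{rows} are multiples of $b_x$, so all $b[\mu,\beta]$ vanish by (b).
If $x$ lies in the group $(\mu,\beta_0)$, then $\sum_\beta(\beta-\beta_0)b[\mu,\beta]$ is a multiple of $b_x$, so $b[\mu,\beta]=0$ for $\beta\ne\beta_0$ by (a).
Thus only the group of $x$ contributes to $S$.
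Reducing the first factor modulo $v_x$ and using (a), we obtain (2).\qed

\section{Proof of the divergence bounds in Theorem \ref{Tmain}}\label{AB}
\noindent{\it Step 1 (The process $\Pi_T$):}
We use the notation in the proof of Lemma \ref{Lhmm}.
By {\bf A3}, $B$ has a left inverse $B^+$.
For $T$ near $T^0$, the matrices
\[
M_y(T):=W^0D^0_y+BG(T_y-T_y^0)B^+
\]
are positive and satisfy $M_y(T)B=BGT_y$.
So $\sum_yM_y(T)$ has the Perron--Frobenius eigenvalue $\varrho_T$ and the right eigenvector $B\gamma_T$.
Its left eigenvector $\phi$ can be normalized by $\phi^TB=\ell_T^T$.
Hence \eqref{Pi} is the output process of the stationary Markov chain on $\cX\times\cY$ with transition probabilities
\[
\varrho_T^{-1}\phi(x)\,M_y(T)_{x,x'}\,\phi(x')^{-1}.
\]
These probabilities are positive and analytic in $T$.

\noindent{\it Step 2 (Upper bound):}
Put $D_2(Q\|Q'):=\log\sum Q^2/Q'$, so that $D\le D_2$.
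Consider two stationary Markov chains whose transition probabilities are bounded below and differ by $O(\delta)$.
Summing over one letter at a time, we see that their $n$-letter distributions satisfy $D_2\le n\log(1+O(\delta^2))$.
By data processing, the same bound holds for their outputs.

Let $\theta=(\xi,\zeta)$ and $\theta'=(\xi,0)$.
The output process of $\theta'$ is $\Pi_T$ with $|T-T^0|\lesssim|f(\xi)|$.
By Step 1, $D(P^n_{\theta_0}\|P^n_{\theta'})\lesssim n|f(\xi)|^2$.
Comparing the joint chains of $\theta'$ and $\theta$, we also get $D_2(P^n_{\theta'}\|P^n_\theta)\lesssim n|\zeta|^2$.

Recall the variational inequality $\mathsf E_Pg\le D(P\|Q)+\log\mathsf E_Qe^g$.
With $g=\log(Q/Q')$, it gives $D(P\|Q')\le2D(P\|Q)+D_2(Q\|Q')$.
Therefore $D(P^n_{\theta_0}\|P^n_\theta)\lesssim n(|f(\xi)|^2+|\zeta|^2)$.

\noindent{\it Step 3 (Lower bound):}
Let $N_w$ be the number of occurrences of a $k$-letter word $w$ in $Y_1,\ldots,Y_n$.
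Near $\theta_0$, the joint chain mixes at a uniform exponential rate, so the Doob martingale of $N_w$ has uniformly bounded increments.
Thus $\log\mathsf E_\theta e^{s(N_w-\mathsf E_\theta N_w)}\le Cns^2$ for all real $s$.
The variational inequality gives
\[
D(P^n_{\theta_0}\|P^n_\theta)\ge s(n-k+1)\big(P^k_{\theta_0}(w)-P^k_\theta(w)\big)-Cns^2 .
\]
Maximizing over $s$ and $w$, we obtain $D(P^n_{\theta_0}\|P^n_\theta)\gtrsim n\Delta_k(\theta)^2$.\qed

\section{Binary outputs}\label{AC}
\begin{lemma}
If $m=2$ and $\theta_0\in\Theta_d$ is identifiable, then $\kappa(\theta_0)=1$.
\end{lemma}
\begin{proof}
Write $\theta_0=(W,V)$ and $v_x:=V(\cdot|x)=(t_x,1-t_x)$.
Let $\phi_x$ be the law of the present and future outputs given the present state $x$.
Then $\phi_x=v_x\otimes\mathsf s_x$ with $\mathsf s_x=\sum_{x'}W(x'|x)\phi_{x'}$.

Suppose that some elements of mass one in the span of the $\phi_x$ satisfy the same recursion for a pair $\theta'\in\Theta_d$.
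Then they are the conditional laws of $\theta'$.
So $P_{\theta'}$ is a shift-invariant element of this span, and it equals $P_{\theta_0}$ by mixing.
By identifiability, no such $\theta'\ne\theta_0$ is close to $\theta_0$.
We use this three times.

First, the $\phi_x$ are independent, since otherwise we could add a small linear relation among them to a column of $W$.
So any nearby basis of their span defines such a $\theta'$, provided that its elements have mass one and product form.

Second, the $v_x$ are distinct.
If $v_1=v_2$, we could replace $\phi_1$ by $(1-\epsilon)\phi_1+\epsilon\phi_2$, which changes the stationary distribution.

Third, $W$ is invertible.
If $Wc=0$ with $c_1\ne0$, then for $t$ near $t_1$ the element
\[
c_1\phi_1+\sum_{x\ne1}c_x\frac{t_1-t}{t_x-t}\phi_x
\]
is a product with first factor $(t,1-t)$.
After normalization it could replace $\phi_1$.

Thus the $\mathsf s_x$ are independent, and by time reversal so are the past vectors $\mathsf p_x$.
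Both properties already hold for words of some finite length.
Suppose that a first-order variation of $P^k_\theta=\sum_xv_x\otimes\mathsf s_x\otimes\mathsf p_x$ vanishes.
Then the variations of the $\mathsf s_x$ and of the $\mathsf p_x$ stay in their respective spans.
For $x\ne x'$, the coefficient of $\mathsf s_x\otimes\mathsf p_{x'}$ is a combination of the independent vectors $v_x$ and $v_{x'}$, so both of its coefficients vanish.
Hence the variation of each term is zero.
As in Step 3 of the proof of Lemma \ref{Lhmm}, the terms determine $\theta$ analytically.
So $\theta\mapsto P^k_\theta$ is an immersion at $\theta_0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ANG} K. Abraham, Z. Naulet, and E. Gassiat, Fundamental limits for learning hidden Markov model parameters, arXiv:2106.12936.
\bibitem{Beh} F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, \emph{Proc. Natl. Acad. Sci. USA} 32 (1946), 331--332.
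\bibitem{BRR} P. J. Bickel, Y. Ritov, and T. Ryd\'en, Asymptotic normality of the maximum-likelihood estimator for general hidden Markov models, \emph{Ann. Statist.} 26 (1998), 1614--1635.
\bibitem{Drton} M. Drton, Likelihood ratio tests and singularities, \emph{Ann. Statist.} 37 (2009), 979--1012.
\bibitem{Gw} J. Gwo\'zdziewicz, The \L ojasiewicz exponent of an analytic function at an isolated zero, \emph{Comment. Math. Helv.} 74 (1999), 364--375.
\bibitem{Has} J. H\aa stad, Tensor rank is NP-complete, \emph{J. Algorithms} 11 (1990), 644--654.
\bibitem{Hay} M. Hayashi, Information geometry approach to parameter estimation in hidden Markov model, arXiv:1705.06040.
\bibitem{HW} M. Hayashi and S. Watanabe, Information geometry approach to parameter estimation in Markov chains, \emph{Ann. Statist.} 44 (2016), 1495--1535.
\bibitem{HK} P. Heinrich and J. Kahn, Strong identifiability and optimal minimax rates for finite mixture estimation, \emph{Ann. Statist.} 46 (2018), 2844--2870.
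\bibitem{Koi} P. Koiran, An efficient uniqueness theorem for overcomplete tensor decomposition, arXiv:2404.07801.
\bibitem{Mnev} N. E. Mn\"ev, The universality theorems on the classification problem of configuration varieties and convex polytopes varieties, \emph{Lecture Notes in Math.} 1346 (1988), 527--543.
\bibitem{PLRH} T. Pham, D. Le, A. Rinaldo, and N. Ho, The statistical geometry of latent recovery in hidden Markov models, arXiv:2611.00680.
\bibitem{RCBR} A. Rotnitzky, D. R. Cox, M. Bottai, and J. Robins, Likelihood-based inference with singular information matrix, \emph{Bernoulli} 6 (2000), 243--284.
\bibitem{RS} I. Z. Ruzsa and E. Szemer\'edi, Triple systems with no six points carrying three triangles, \emph{Colloq. Math. Soc. J\'anos Bolyai} 18 (1978), 939--945.
\bibitem{SS} M. Schaefer and D. \v{S}tefankovi\v{c}, The complexity of tensor rank, arXiv:1612.04338.
\bibitem{Shitov} Y. Shitov, How hard is the tensor rank?, arXiv:1611.01559.
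\bibitem{Str} V. Strassen, Rank and optimal computation of generic tensors, \emph{Linear Algebra Appl.} 52/53 (1983), 645--685.
\bibitem{Vakil} R. Vakil, Murphy's law in algebraic geometry: badly-behaved deformation spaces, \emph{Invent. Math.} 164 (2006), 569--590.
\bibitem{Wat} S. Watanabe, \emph{Algebraic Geometry and Statistical Learning Theory}, Cambridge University Press, 2009.
\bibitem{ZJ} M. Zubia and N. Jansen, On the computational complexity of hidden Markov model identification, arXiv:2610.09104.
\end{thebibliography}

\end{document}
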